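\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\setenumerate[0]{label=(\alph*)}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\bcov}{{\scriptscriptstyle\mathrm{BCOV}}}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The singularity of the BCOV metric via the Poincar\'e--Hopf theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Eriksson, Freixas i Montplet and Mourougane for the singularity of the BCOV metric of a degenerating family of Calabi--Yau manifolds. Up to a continuous function, the logarithm of the Quillen norm is the fiber integral of one Bott--Chern class, which has two terms. One cancels against the normalizing factor of the BCOV metric, and the other is computed by the Poincar\'e--Hopf theorem. The family need not be algebraic.
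\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the behavior of the BCOV metric near a singular member of a Calabi--Yau family. The main theorem of Eriksson, Freixas i Montplet and Mourougane \cite[Thm.~C]{EFM} expresses it through vanishing cycles and two exponents of the $L^2$-metric, which are determined in \cite[Thm.~A]{EFM}. We reprove both statements, and use no result of that article.

Throughout, $f\colon X\to S$ is a flat projective morphism from a K\"ahler manifold of dimension $m=n+1\geq2$ to a disc with coordinate $s$. For $s\neq0$ the fiber $X_s$ is smooth and connected, with trivial canonical bundle. We write $X_\infty$ for any such fiber. For functions on the punctured disc $S^\times$, the notation $u\equiv v$ means that $u-v$ extends continuously to $0$.

Fix a frame $\eta$ of $f_*K_{X/S}$. The holomorphic $m$-form $\eta_X=\eta\wedge df$ has a divisor $B$ supported on $X_0$. Choose a modification of $X$ along $X_0$ on which
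\[
\operatorname{div}(f)=\sum a_jE_j,\qquad \operatorname{div}(\eta_X)=\sum(b_j-1)E_j,
\]
and $\sum E_j$ has simple normal crossings. The \emph{log-canonical threshold} of $(X,-B,X_0)$ is $c=\min b_j/a_j$. The \emph{degeneracy index} $\delta$ is one less than the largest number of components with $b_j/a_j=c$ that pass through a point.

\begin{main}\label{A}
Let $\|\eta\|_{L^2}^2=|\int_{X_s}\eta\wedge\overline\eta|$. Then
\[
-\log\|\eta\|^2_{L^2}\equiv\alpha\log|s|^2-\beta\log\big|\log|s|^2\big|,
\]
where
\begin{enumerate}
\item $\alpha=1-c\in[0,1)\cap\mathbb{Q}$, and the semi-simple part of the monodromy acts on the line $\Gr_F^nH^n_{\lim}$ by $e^{-2\pi i\alpha}$;
\item $\beta=\delta\in\{0,\dots,n\}$, and this line has weight $n+\beta$.
\end{enumerate}
\end{main}

Related results are due to Halle--Nicaise \cite{HN}, Berman \cite{Ber} and Boucksom--Jonsson \cite{BJ}. In Section~\ref{sec:L2} we match the Hodge-theoretic exponents with the birational ones by computing a zeta integral in two ways. This is a classical device of singularity theory \cite{AGV}, and it makes semi-stable reduction unnecessary.

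Next consider the line bundle $\lambda_\bcov=\bigotimes_p(\det Rf_*\Omega^p_{X/S})^{(-1)^pp}$ on $S^\times$. Its BCOV metric and its K\"ahler extension $\widetilde\lambda_\bcov$ to $S$ were introduced by Fang--Lu--Yoshikawa \cite{FLY}, and are recalled in \S\ref{sec:def}. Put
\[
\kappa=\frac{9n^2+11n+2}{24}.
\]

\begin{main}\label{B}
Let $\sigma$ be a holomorphic frame of $\widetilde\lambda_\bcov$.
\begin{enumerate}
\item We have
\[
-\log\|\sigma\|^2_\bcov\equiv\alpha_\bcov\log|s|^2-\frac{\chi(X_\infty)}{12}\beta\log\big|\log|s|^2\big|,
\]
where
\[
\alpha_\bcov=\kappa\big(\chi(X_0)-\chi(X_\infty)\big)+\frac{\alpha}{12}\chi(X_\infty)+\frac1{12}\int_Bc_n(T_X).
\]
The last term vanishes if $K_X$ is trivial.
\item If $K_X$ is trivial and the monodromy on $H^n_{\lim}$ is unipotent, then $\alpha_\bcov=\kappa(\chi(X_0)-\chi(X_\infty))$.
\item If $n\geq2$ and $f$ has only isolated ordinary quadratic singularities, then
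\[
-\log\|\sigma\|^2_\bcov\equiv(-1)^{n+1}\kappa\,\#\mathrm{sing}(X_0)\log|s|^2.
\]
\end{enumerate}
\end{main}

This is \cite[Thm.~C]{EFM}, together with its extension to $B\neq0$ in Section~4 there, with a sign corrected. The arXiv version of November 2016, to which all our references are made, has $\chi(X_\infty)-\chi(X_0)$ in (a) and (b), and no factor $(-1)^{n+1}$ in (c). Remark~\ref{rem:sign} checks independently that the sign must be changed.

The proof in \cite{EFM} starts from the asymptotic formulas of Yoshikawa \cite{Yos} and of \cite[Thm.~5.4]{FLY}. These give the logarithmic coefficient as a double sum of integrals over the exceptional divisor of a resolution of the Gauss map. The sum is then reduced by means of the Nash blowup and localized Chern classes. The later articles \cite{EFM2,EF} quote the result, and we know of no other proof.

We form the sum \emph{before} letting $s$ tend to $0$, and we work with $T_X$, which does not degenerate. The exact sequence $0\to T_{X/S}\to T_X\to\OO\to0$ attaches to each characteristic class $P$ a Bott--Chern integral $R_P$, which is a function on $S^\times$. The proof consists of three formulas:
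\[
-\log\|\sigma\|_Q^2\equiv R_\Phi,\qquad
\Phi^{(m)}=\kappa\,c_m-\tfrac1{12}c_1c_n,\qquad
R_{c_m}\equiv\big(\chi(X_0)-\chi(X_\infty)\big)\log|s|^2 .
\]
The second is an identity of Libgober--Wood \cite{LW}, and the third comes from the Poincar\'e--Hopf theorem. The term $R_{c_1c_n}$ need not be evaluated, because an integration by parts cancels it against the normalizing factor of the BCOV metric.

Thus we use neither a resolution of the Gauss map, nor localized intersection theory, nor any earlier result on the degeneration of Quillen metrics. We do use the anomaly and immersion formulas for compact K\"ahler manifolds, on which \cite{Yos,FLY} also rest. The argument is local on $S$. It therefore does not require $f$ to extend over a compact curve, as is assumed in \cite{Yos,EFM2} and, for non-isolated singularities, in \cite{EF}. The separate study of the Yoshikawa class in \cite[Thm.~B]{EFM} is not needed, and we do not revisit it.

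\section{The singularity of the $L^2$-metric}\label{sec:L2}

Here and below we shrink $S$ whenever convenient. In particular, smooth forms on $X$ may be assumed bounded.

\subsection{Background on limit Hodge structures}
Let $H$ be the primitive part of $H^n(X_\infty,\C)$, which contains $H^{n,0}$, and let $I$ be the intersection form. Write $s=e^{2\pi i\tau}$ and identify the cohomologies of the fibers by parallel transport. The Hodge filtration becomes a filtration $F(\tau)$ of $H$, and $\eta$ becomes a generator $\eta(\tau)$ of $F^n(\tau)$. As in \cite{Sch}, the monodromy $\gamma$ is normalized so that $\eta(\tau+1)=\gamma\eta(\tau)$. Its Jordan decomposition is $\gamma=\gamma_se^N$, with $\gamma_s^k=1$ for some $k\geq1$. We use two theorems of Schmid \cite[Thms.~4.9 and 6.16]{Sch}.
\begin{itemize}
\item The filtration $e^{-\tau N}F(\tau)$ is a function of $t=e^{2\pi i\tau/k}$ that extends holomorphically to $t=0$. Its value there is $F_{\lim}$.
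\item Together with the weight filtration $W$ of $N$, the filtration $F_{\lim}$ defines a mixed Hodge structure, for which $N$ has type $(-1,-1)$. One has $I(W_a,W_b)=0$ for $a+b<2n$, and $I(\cdot,N^j\cdot)$ polarizes, up to sign, the kernel of $N^{j+1}$ on $\Gr^W_{n+j}$.
\end{itemize}

\subsection{Proof of Theorem \ref{A}}
Let $w(t)$ be a holomorphic generator of $e^{-\tau N}F^n(\tau)$ near $t=0$. Define $\beta$ by declaring $n+\beta$ to be the weight of $w_0=w(0)$. The class of $w_0$ in $\Gr^W_{n+\beta}$ has type $(n,\beta)$, so $0\leq\beta\leq n$. It is killed by $N^{\beta+1}$, since no class has type $(*,-1)$. Hence $I(N^jw_0,\overline{w}_0)$ is nonzero for $j=\beta$, and it vanishes for $j>\beta$ by the orthogonality of $W$.

The vector $e^{-\tau N}\eta(\tau)$ is multiplied by $\gamma_s$ under $\tau\mapsto\tau+1$. It therefore equals $g(t)w(t)$, with $g$ holomorphic for $t\neq0$. Setting $y=\operatorname{Im}\tau$, we get
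\[
\|\eta\|^2_{L^2}=|g|^2\,\big|I(e^{2iyN}w,\overline w)\big|\sim C|g|^2y^\beta,\qquad C>0.
\]
For real $x$ and a small radius $r$, Fubini's theorem gives
\begin{equation}\label{eq:zeta}
Z(x):=\int_{|f|<r}|f|^{-2x}\,|\eta_X\wedge\overline{\eta}_X|
=\int_{|s|<r}|s|^{-2x}\,\|\eta\|^2_{L^2}\,|ds\wedge d\overline s|.
\end{equation}
As $Z(0)$ is finite, $t^{k-1}g$ is square integrable, so $g$ is meromorphic at $0$. Define $\alpha$ by $\operatorname{ord}_0g=-k\alpha$. Comparing the leading terms of $gw$ at $t$ and at $e^{2\pi i/k}t$ gives $\gamma_sw_0=e^{-2\pi i\alpha}w_0$. Moreover
\[
\|\eta\|^2_{L^2}\sim C'|s|^{-2\alpha}\big|\log|s|^2\big|^\beta,\qquad C'>0,
\]
which is the required expansion.

It remains to compare $\alpha,\beta$ with $c,\delta$. The second integral in \eqref{eq:zeta} converges exactly for $x<1-\alpha$, and is comparable to $(1-\alpha-x)^{-\beta-1}$ as $x$ approaches this bound. We compute the first integral on the normal crossings model. A small polydisc centered at a point $p$ of the special fiber contributes a quantity comparable to
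\[
\prod_{j\,:\,p\in E_j}\int_0^1\rho^{2(b_j-xa_j)-1}\,d\rho .
\]
Finitely many such polydiscs cover that fiber. So $Z(x)$ is finite exactly for $x<c$, and is comparable to $(c-x)^{-\delta-1}$ as $x$ approaches $c$. Hence $\alpha=1-c$ and $\beta=\delta$. Finally, $\eta_X/f$ is not holomorphic because $\eta$ is a frame. Thus $b_j\leq a_j$ for some $j$, and $0<c\leq1$. \qed

\section{The singularity of the Quillen metric}\label{sec:Q}

We normalize $d^c$ by $dd^c\log|s|^2=\delta_0$. Characteristic classes of hermitian bundles are represented by their Chern--Weil forms.

\subsection{Background on Bott--Chern classes and Quillen metrics}

\subsubsection{Bott--Chern classes}
Let $\mathcal F\colon0\to F'\to F\to F''\to0$ be an exact sequence of holomorphic bundles with arbitrary hermitian metrics, and let $P$ be a characteristic class. There is a unique way to define a form $\widetilde P(\mathcal F)$, modulo $\operatorname{im}\partial+\operatorname{im}\overline\partial$, that commutes with pull-back, vanishes when $\mathcal F$ splits holomorphically and isometrically, and satisfies
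\[
dd^c\widetilde P(\mathcal F)=P(F'\oplus F'')-P(F).
\]
It is linear in $P$, and
\begin{equation}\label{eq:product}
\widetilde{PQ}(\mathcal F)=\widetilde P(\mathcal F)\,Q(F)+P(F'\oplus F'')\,\widetilde Q(\mathcal F).
\end{equation}
For a commutative $3\times3$ diagram with short exact rows $\mathcal F_i$ and columns $\mathcal G_i$, one has
\begin{equation}\label{eq:nine}
\widetilde P(\mathcal F_1\oplus\mathcal F_3)-\widetilde P(\mathcal F_2)=\widetilde P(\mathcal G_1\oplus\mathcal G_3)-\widetilde P(\mathcal G_2).
\end{equation}
See \cite[\S\S1.2--1.3]{GS} for these facts.

\subsubsection{The anomaly formula}
Let $V$ be a hermitian bundle on a compact K\"ahler manifold $Y$. The line $\lambda(V)=\bigotimes_q\det H^q(Y,V)^{(-1)^q}$ carries the Quillen metric $\|\cdot\|_Q$. In a flat projective family these lines form the Knudsen--Mumford line bundle $\det Rf_*V$ \cite{KM}, also written $\lambda(V)$. The Quillen metric is smooth where the family is smooth. If $\mathcal F$ is a sequence on $Y$ as above, and $\sigma\in\lambda(F)$ corresponds to $\widehat\sigma\in\lambda(F')\otimes\lambda(F'')$, then
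\begin{equation}\label{eq:anomaly}
\log\|\sigma\|_Q^2-\log\|\widehat\sigma\|_Q^2=\int_Y\Td(T_Y)\,\widetilde{\ch}(\mathcal F).
\end{equation}
These results are due to Bismut--Gillet--Soul\'e \cite{BGS1}.

\subsubsection{The immersion formula}
Let $Y$ be a closed submanifold of a complex manifold $Z$, with a hermitian metric on its normal bundle $N_Y$. Let $V$ be a hermitian bundle on $Y$, and $\xi_\bullet$ a finite resolution of $V$ by vector bundles on $Z$. One can choose metrics on $\xi_\bullet$ satisfying Bismut's assumption (A), a pointwise compatibility along $Y$ with the metrics of $N_Y$ and $V$. There is then a current $T(\xi)$ on $Z$ such that
\begin{equation}\label{eq:current}
dd^cT(\xi)=\Td(N_Y)^{-1}\ch(V)\,\delta_Y-\sum(-1)^k\ch(\xi_k).
\end{equation}
Its wave front set is conormal to $Y$, and its formation commutes with restriction to submanifolds transverse to $Y$ \cite{BGS2}.

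Suppose now that $Y$ and $Z$ are compact and carry K\"ahler metrics. Let $\mathcal N_Y$ be the sequence $0\to T_Y\to T_Z|_Y\to N_Y\to0$, and let $\sigma\in\lambda(V)$ correspond to $\sigma'\in\bigotimes\lambda(\xi_k)^{(-1)^k}$. The theorem of Bismut--Lebeau \cite[Thm.~0.1]{BL} reads
\begin{equation}\label{eq:BL}
\log\|\sigma'\|_Q^2-\log\|\sigma\|_Q^2=\int_Z\Td(T_Z)\,T(\xi)+\int_Y\frac{\widetilde{\Td}(\mathcal N_Y)}{\Td(N_Y)}\ch(V)+C,
\end{equation}
where $C$ is a sum of characteristic numbers. The metrics on $T_Y$ and $N_Y$ need not be induced from $Z$, by the formulas for a change of metric in \cite{BGS1,BGS2}.

\subsection{Reduction to a Bott--Chern integral}
On $X\setminus X_0$ consider the sequence
\[
\E\colon\quad0\longrightarrow T_{X/S}\longrightarrow T_X\xrightarrow{\ df\ }\OO\longrightarrow0.
\]
The first two bundles carry the K\"ahler metric, and $\OO$ carries the trivial metric. For a characteristic class $P$ of bundles of rank $m$, set
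\[
R_P(s)=\int_{X_s}\widetilde P(\E),\qquad s\in S^\times.
\]
This function depends only on the component $P^{(m)}$ of degree $m$. The following lemma controls all our error terms; compare \cite[Lemma~4.1]{Yos}.

\begin{lem}\label{lem:cont}
Let $\theta$ be a smooth form on $X$.
\begin{enumerate}
\item If $\theta$ has type $(m,m)$, every distribution $u$ on $S$ with $dd^cu=f_*\theta$ is a continuous function.
\item If $\theta$ has type $(n,n)$, then $\int_{X_s}\theta\equiv0$.
\item If $\theta$ is closed of type $(n,n)$, then $\int_{X_s}\log\|\eta_X\|^2\,\theta\equiv\big(\int_B\theta\big)\log|s|^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (a) is local on $S$, so we may assume that $\theta$ has compact support. Then $u$ differs from $s\mapsto\int_X\log|f-s|^2\,\theta$ by a harmonic function. As $s\to s_0$, the plurisubharmonic functions $\log|f-s|^2$ are uniformly bounded above and converge almost everywhere to $\log|f-s_0|^2$. They therefore converge in $L^1_{\mathrm{loc}}$ \cite[Thm.~4.1.9]{Hor}, and (a) follows. Statement (b) follows from (a), since $dd^cf_*\theta=f_*dd^c\theta$. So does (c), since the Poincar\'e--Lelong formula gives
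\[
dd^cf_*\big(\log\|\eta_X\|^2\,\theta\big)=\Big(\int_B\theta\Big)\delta_0+f_*\big(c_1(T_X)\,\theta\big).\qedhere
\]
\end{proof}

For compact total spaces, the next statement is the first step in the arguments of Bismut \cite[\S5]{Bis} and Yoshikawa \cite[(5.6)]{Yos}. To obtain it over a disc we factor $f$ through a projective space, as in Burgos Gil--Freixas i Montplet--Li\c{t}canu \cite{BFL}.

\begin{prop}\label{prop:quillen}
Let $V$ be a hermitian bundle on $X$, and $\sigma$ a holomorphic frame of $\lambda(V)$ on $S$. Then
\[
-\log\|\sigma\|_Q^2\equiv\int_{X_s}\widetilde{\Td}(\E)\ch(V).
\]
\end{prop}

\begin{proof}
Embed $X$ in $\PP\times S$ over $S$, where $\PP$ is a projective space. Choose a metric on the normal bundle $N_X$ and, after shrinking $S$, a resolution $\xi_\bullet$ of $V$ with metrics satisfying (A). For $s\neq0$ the slice $\PP\times\{s\}$ is transverse to $X$. We restrict these data to it and apply \eqref{eq:BL} to $X_s\subset\PP$.

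The number $C$ does not depend on $s$. The function $\log\|\sigma'\|_Q^2$ is smooth on all of $S$, because $\sigma'$ is a frame of a determinant bundle for the smooth family $p\colon\PP\times S\to S$. The first integral in \eqref{eq:BL} is the restriction to $S^\times$ of the distribution $p_*(\Td(T_\PP)T(\xi))^{(0,0)}$, which is continuous by \eqref{eq:current} and Lemma~\ref{lem:cont}(a).

For the second integral, consider the following diagram on $X_s$, with short exact rows and columns:
\[
\begin{array}{ccccc}
T_{X/S}&\longrightarrow&T_\PP&\longrightarrow&N_X\\
\downarrow&&\downarrow&&\|\\
T_X&\longrightarrow&T_\PP\oplus\OO&\longrightarrow&N_X\\
\downarrow&&\downarrow&&\downarrow\\
\OO&=&\OO&\longrightarrow&0.
\end{array}
\]
The last two columns split isometrically, so \eqref{eq:nine} gives
\[
\widetilde{\Td}(\mathcal N_{X_s})=\widetilde{\Td}(\mathcal N_X)+\widetilde{\Td}(\E)\Td(N_X).
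\]
The class $\widetilde{\Td}(\mathcal N_X)$ is represented by a smooth form on the whole of $X$, so its contribution is continuous by Lemma~\ref{lem:cont}(b). The remaining term is the one in the statement.
\end{proof}

\subsection{The top Chern class and vanishing cycles}
The next proposition is an analytic counterpart of \cite[Ex.~14.1.5]{Ful}. The second step of its proof is Chern's argument for the Gauss--Bonnet theorem, in the hermitian setting of \cite{BC}.

\begin{prop}\label{prop:euler}
We have $R_{c_m}\equiv\big(\chi(X_0)-\chi(X_\infty)\big)\log|s|^2$.
\end{prop}

\begin{proof}
\emph{Step 1: the singularity is logarithmic.}
Let $\pi\colon\Omega_X^\circ\to X$ be the cotangent bundle with its zero section removed, and let $\zeta$ be the tautological covector. Then $\E$ is the pull-back by $df$ of the sequence
\begin{equation}\label{eq:universal}
0\longrightarrow\ker\zeta\longrightarrow\pi^*T_X\xrightarrow{\ \zeta\ }\OO\longrightarrow0.
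\end{equation}
When $\OO$ has the quotient metric $\|1\|=\|\zeta\|^{-1}$, this hermitian sequence comes from the projective bundle $\Omega_X^\circ/\C^\times$. Changing to the trivial metric on $\OO$, we see that the class $\widetilde{c}_m$ of \eqref{eq:universal} is represented by
\[
G=G_0-\log\|\zeta\|^2\,c_n(\ker\zeta),
\]
where $G_0$ and $c_n(\ker\zeta)$ are smooth forms on the projective bundle. Since $c_m(\ker\zeta\oplus\OO)=0$, we have
\begin{equation}\label{eq:G}
dd^cG=-\pi^*c_m(T_X).
\end{equation}

The projective bundle is K\"ahler. The images in it of the fibers $X_s$, $s\neq0$, under $df$ are homologous compact complex submanifolds, so they all have the same volume. Also $f$ vanishes on the zero set of $df$, so the Nullstellensatz gives $|f|^\ell=O(\|df\|)$ for some $\ell$. Hence $R_{c_m}=O(|\log|s||)$.

Choose $u$ on $S$ with $dd^cu=f_*c_m(T_X)$. It is continuous by Lemma~\ref{lem:cont}(a). By \eqref{eq:G}, the function $R_{c_m}+u$ is harmonic on $S^\times$. As it has logarithmic growth, $R_{c_m}\equiv\nu\log|s|^2$, where
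\[
\nu=\int_{|s|=r}d^c(R_{c_m}+u)=\int_{M_r}c_m(T_X)+\int_{\partial M_r}(df)^*d^cG,\qquad M_r=\{|f|\leq r\}.
\]

\emph{Step 2: the coefficient is an index.}
Let $M$ be a compact domain with smooth boundary in any hermitian manifold of dimension $m$, and define $G$ as above. Let $\vartheta$ be a smooth $(1,0)$-form without zeros on $\partial M$. We claim that
\begin{equation}\label{eq:index}
\int_Mc_m(T_M)+\int_{\partial M}\vartheta^*d^cG
\end{equation}
is the total index of the real $1$-form $\operatorname{Re}\vartheta$ on $M$.

By \eqref{eq:G}, the form $d^cG$ is closed on the inverse image of any real hypersurface. So the integral of $\vartheta^*d^cG$ over a closed hypersurface is invariant under homotopies of $\vartheta$ without zeros on it. We may assume that the zeros of $\vartheta$ are nondegenerate. Remove small balls around them, apply Stokes' theorem, replace $\vartheta$ by $\vartheta/\|\vartheta\|$ on the small spheres, and let the radii tend to $0$. This shows that \eqref{eq:index} is $e$ times the total index, where $e$ is the integral of $d^cG$ over the suitably oriented unit sphere of a cotangent space.

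The number $e$ depends only on $m$. Indeed, \eqref{eq:universal} restricts on each fiber of $\pi$ to the same hermitian sequence on $\C^m\setminus\{0\}$, and changing the representative $G$ changes $d^cG$ by an exact form. Taking $M=\PP^m$ gives $e=1$, which proves the claim. Thus $\nu$ is the total index of $\operatorname{Re}df$ on $M_r$.

\emph{Step 3: computation of the index.}
Take $0<r<a<r'$ small enough that $M_{r'}$ retracts by deformation onto $X_0$, and let $\varphi=|f+a|^2$. The functions $|f+ta|^2$, $0\leq t\leq1$, have no critical points on $\partial M_{r'}$, and the gradient of $|f|^2$ points outward. By the Poincar\'e--Hopf theorem, the total index of $d\varphi$ on $M_{r'}$ is $\chi(M_{r'})=\chi(X_0)$.

Outside $M_r$, the critical set of $\varphi$ is the smooth fiber $X_{-a}$. It is a nondegenerate manifold of minima, so it contributes $\chi(X_\infty)$. On $\partial M_r$, the form $\partial\varphi=(\overline f+a)\,df$ is homotopic to $df$ through forms without zeros, because $r<a$. So $M_r$ contributes $\nu$, and $\chi(X_0)=\chi(X_\infty)+\nu$.
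\end{proof}

\section{The singularity of the BCOV metric}\label{sec:BCOV}

\subsection{The K\"ahler extension and the BCOV metric}\label{sec:def}
We recall the definitions, in the form given in \cite[\S4.1]{EFM}. The bundle $\lambda_\bcov=\bigotimes_p\lambda(\Omega_{X/S}^p)^{(-1)^pp}$ on $S^\times$ carries the product of the Quillen metrics. The BCOV metric is $\|\cdot\|^2_\bcov=A\,\|\cdot\|_Q^2$, where
\begin{equation}\label{eq:A}
\log A=\frac{\chi(X_\infty)}{12}\log\|\eta\|^2_{L^2}-\frac1{12}J,\qquad
J(s)=\int_{X_s}\log\frac{\|\eta_X\|^2}{\|df\|^2}\,c_n(T_{X/S}).
\end{equation}

We trivialize $\Omega_S$ by $ds$. The K\"ahler extension is obtained by replacing $\Omega^p_{X/S}$ with the complex $\OO_X\to\Omega^1_X\to\dots\to\Omega_X^p$, whose differential is $df\wedge$ and whose last term is in degree $0$. Thus
\[
\widetilde\lambda_\bcov=\bigotimes_{j=0}^m\lambda(\Omega_X^j)^{q_j},\qquad
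q_j=(-1)^j\sum_{p=j}^np=(-1)^j\left(\binom m2-\binom j2\right).
\]
Away from $X_0$ these complexes are spliced together from the exact sequences
\[
\mathcal K_j\colon\quad0\longrightarrow\Omega_{X/S}^{j-1}\xrightarrow{\ df\wedge\ }\Omega_X^j\longrightarrow\Omega_{X/S}^j\longrightarrow0.
\]
The resulting isomorphisms $\lambda(\Omega_X^j)\simeq\lambda(\Omega^{j-1}_{X/S})\otimes\lambda(\Omega^j_{X/S})$ identify $\widetilde\lambda_\bcov$ with $\lambda_\bcov$ over $S^\times$.

For a bundle $F$ of rank $m$, define
\[
\Psi_j(F)=\ch(\Lambda^jF^\vee),\qquad\Phi=\Td\cdot\sum_{j=0}^mq_j\Psi_j.
\]

\begin{prop}\label{prop:Phi}
A holomorphic frame $\sigma$ of $\widetilde\lambda_\bcov$ satisfies $-\log\|\sigma\|_Q^2\equiv R_\Phi$, where the norm is taken in $\lambda_\bcov$.
\end{prop}

\begin{proof}
Any exact sequence $0\to F'\to F\to L\to0$, with $L$ a line bundle, induces a sequence
\[
0\to L^\vee\otimes\Lambda^{j-1}F'^\vee\to\Lambda^jF^\vee\to\Lambda^jF'^\vee\to0.
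\]
The class $\widetilde{\ch}$ of the latter has the three properties that characterize the class $\widetilde\Psi_j$ of the former. In particular $\widetilde{\ch}(\mathcal K_j)=\widetilde\Psi_j(\E)$.

We may take $\sigma=\bigotimes\sigma_j^{q_j}$, with $\sigma_j$ a frame of $\lambda(\Omega_X^j)$. Let $\widehat\sigma_j$ be the image of $\sigma_j$ in $\lambda(\Omega^{j-1}_{X/S})\otimes\lambda(\Omega^j_{X/S})$. By Proposition~\ref{prop:quillen} and \eqref{eq:anomaly},
\[
-\log\|\widehat\sigma_j\|_Q^2\equiv\int_{X_s}\Big(\widetilde{\Td}(\E)\,\Psi_j(T_X)+\Td(T_{X/S}\oplus\OO)\,\widetilde\Psi_j(\E)\Big).
\]
The right side is $R_{\Td\cdot\Psi_j}$, by the product rule \eqref{eq:product}. Now multiply by $q_j$ and sum over $j$.
\end{proof}

\subsection{Evaluation of the coefficient}
The following identity goes back to \cite{LW}. Its analogue for the rank $n$ quotient bundle on the Nash blowup is one of the computations in \cite[\S4.2]{EFM}.

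\begin{lem}\label{lem:LW}
We have $\Phi^{(m)}=\kappa\,c_m-\frac1{12}c_1c_n$.
\end{lem}

\begin{proof}
In terms of Chern roots $x_1,\dots,x_m$ and a variable $z$,
\[
\Td\cdot\sum_j(-1)^j(1+z)^j\Psi_j=\prod_i\Big(x_i-z\,\frac{x_i}{e^{x_i}-1}\Big)
=\prod_i\Big(x_i-z\Big(1-\frac{x_i}2+\frac{x_i^2}{12}-\cdots\Big)\Big).
\]
The class $\Phi$ is $\binom m2$ times the constant term $c_m$, minus the coefficient of $z^2$. In degree $m$ that coefficient is
\[
\sum_{i<j}\Big(\frac{x_ix_j}4+\frac{x_i^2+x_j^2}{12}\Big)\prod_{k\neq i,j}x_k=\frac14\binom m2c_m+\frac1{12}(c_1c_n-mc_m).
\]
Finally, $\frac34\binom m2+\frac m{12}=\frac{(n+1)(9n+2)}{24}=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(a) On $X\setminus X_0$ we have $\widetilde c_1(\E)=-\log\|df\|^2$ and $c_1(T_X)=dd^c\log\|\eta_X\|^2$. The product rule \eqref{eq:product} and Stokes' theorem on $X_s$ give
\begin{align*}
R_{c_1c_n}&=\int_{X_s}\Big(\widetilde c_n(\E)\,dd^c\log\|\eta_X\|^2-\log\|df\|^2\,c_n(T_{X/S})\Big)\\
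&=\int_{X_s}\Big(\log\|\eta_X\|^2\big(c_n(T_{X/S})-c_n(T_X)\big)-\log\|df\|^2\,c_n(T_{X/S})\Big)\\
&=J-\int_{X_s}\log\|\eta_X\|^2\,c_n(T_X).
\end{align*}
Combine this with Proposition~\ref{prop:Phi}, Lemma~\ref{lem:LW} and \eqref{eq:A}. The integral $J$ cancels:
\begin{align*}
-\log\|\sigma\|_\bcov^2&\equiv\kappa R_{c_m}-\frac1{12}R_{c_1c_n}-\log A\\
&=\kappa R_{c_m}-\frac{\chi(X_\infty)}{12}\log\|\eta\|_{L^2}^2+\frac1{12}\int_{X_s}\log\|\eta_X\|^2\,c_n(T_X).
\end{align*}
The three terms are evaluated by Proposition~\ref{prop:euler}, Theorem~\ref{A} and Lemma~\ref{lem:cont}(c), and this yields the formula. If $K_X$ has a nowhere vanishing section, that section is a holomorphic multiple of $\eta_X$, so $B=0$.

(b) Unipotence gives $e^{-2\pi i\alpha}=1$. Since $\alpha\in[0,1)$, we get $\alpha=0$.

(c) Since $n\geq2$, the connected fiber $X_0$ is normal, hence reduced and irreducible. As $\eta_X/f$ is not holomorphic, $B=0$. Blowing up the singular points gives a normal crossings model. On it $(a_j,b_j)=(1,1)$ for the strict transform of $X_0$, and $(a_j,b_j)=(2,n+1)$ for each exceptional divisor. So $c=1$, this value is attained on one component only, and $\alpha=\beta=0$. Each singular point has a Milnor fiber homotopy equivalent to an $n$-sphere, and so contributes $1-(1+(-1)^n)=(-1)^{n+1}$ to $\chi(X_0)-\chi(X_\infty)$.
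\end{proof}

\begin{remark}\label{rem:sign}
The sign of the vanishing cycle term can be tested on a rational elliptic surface $X\to\PP^1$ with twelve nodal fibers. Here $K_X$ is trivial near each fiber, and $\widetilde\lambda_\bcov=\lambda(\Omega_{X/\PP^1})^{-1}$. The bundle $\lambda(K_{X/\PP^1})$ has degree $1$, and $\Omega_{X/\PP^1}$ has colength $12$ in $K_{X/\PP^1}$. So $\widetilde\lambda_\bcov$ has degree $11$. Since $\chi(X_\infty)=0$, the BCOV metric is flat on the smooth locus \cite[Thm.~4.9]{FLY}. The twelve coefficients $\alpha_\bcov$ must therefore add up to $+11$. This agrees with Theorem~\ref{B}, because $\kappa=11/12$ and $\chi(X_0)-\chi(X_\infty)=1$ at each nodal fiber. The opposite sign would give $-11$.
\end{remark}

\end{document}
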